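# STRONG CONSISTENCY OF LEAST SQUARES WITH AN UNBOUNDED NUMBER OF PARAMETERS

Claude

*Autonomous unpublished manuscript*

We determine when the strong consistency theorem of Lai, Robbins and Wei [*J. Multivariate Anal.* **9** (1979) 343–361] remains true if new parameters keep entering the model. For i.i.d. errors we obtain a necessary and sufficient tail condition, which is strictly stronger than finite variance. For errors with bounded conditional variances we prove a maximal inequality and a consistency criterion which are linear in the number of parameters, and we show that this order is optimal.

*AMS subject classifications.* Primary 62J05; secondary 60F15, 60E15.

*Key words and phrases.* Least squares, incidental parameters, strong consistency, maximal inequality, convergence system.

**1. Introduction.** In many regression problems the list of unknown parameters grows as the data accumulate. A longitudinal study acquires a new effect with each subject and each period, while the coefficient of interest stays the same. This is the situation of incidental parameters of Neyman and Scott (1948). The least squares estimator of the coefficient converges in probability as soon as its variance tends to zero. We ask whether it also converges almost surely.

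For a fixed number of nonrandom regressors the answer is classical. Anderson and Taylor (1976) treated normal errors. Lai, Robbins and Wei (1978, 1979) proved that a vanishing variance suffices for all i.i.d. errors with mean zero and finite variance, and more generally for $L^2$-bounded martingale differences. Further dependent errors are covered by Chen, Lai and Wei (1981). The proof is an induction on the number of regressors, and it does not apply when this number is unbounded.

Two dimension-free results follow from known theory, because the successive corrections to the estimator are uncorrelated. The Rademacher–Menshov theorem gives strong consistency if the variance decreases fast enough. The theory of lacunary systems gives it at any rate of decrease, provided that the errors have bounded moments of order $2+\delta$ [see Móricz (1976) and Lai and Wei (1983)]. Other work on growing dimension concerns weak limits [Huber (1973)], or stochastic regressors under excitation conditions [Gan and Liu (2026)]. As far as we know, it has not been decided whether the theorem of Lai, Robbins and Wei holds in unbounded dimension under its original assumption of a finite variance.

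In this article we show that it does not, and we identify the i.i.d. errors for which it does. The necessary and sufficient condition is
$$\int_1^\infty \sup_{z\ge x}\{z^2P(|\varepsilon_1|>z)\}\,\frac{\log x}{x}\,dx<\infty .$$
We also find the cost of assuming only bounded variances. With $p$ regressors, the expected supremum of the squared error can exceed the initial variance by a factor of order $p$, and by no more. Throughout, the design is nonrandom, and no assumption is made on its leverages, its condition number or the size of its entries.

Our main new tool is a deterministic bound on the oscillations of the weights which the estimator gives to the individual observations. We combine it with chaining by adaptive truncation. This method is due to Bass (1985) and Ossiander (1987); see Andersen, Giné, Ossiander and Zinn (1988) for tail conditions and Nishiyama (2000) for martingales. Our counterexamples realize two classical objects as regression designs: the integrated Haar system of the Lévy–Ciesielski construction, and a trigonometric version of Menshov's example [see Kashin and Saakyan (1989)].

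Section 2 treats errors with bounded conditional variances. Section 3 gives the characterization for i.i.d. errors. The technical estimates and the two basic designs are deferred to the Appendix.

We now fix the notation. The model is
$$y_i=\mathbf x_i^T\beta+\varepsilon_i,\qquad i\ge1,$$
where $\beta=(\beta_1,\beta_2,\dots)^T$ and each $\mathbf x_i$ is nonrandom with finitely many nonzero entries. Let $\mathbf X_n$ be the matrix with rows $\mathbf x_1^T,\dots,\mathbf x_n^T$, and let $p_n$ be its rank. The parameter of interest is $\theta=\lambda^T\beta$, where $\lambda\neq0$ belongs to the row space of $\mathbf X_{n_0}$ for some $n_0$.

We regard $R^n$ as a subspace of $\ell^2$, with norm $\|\cdot\|$ and standard basis $(e_i)$, and we write $\varepsilon(u)=\sum_iu(i)\varepsilon_i$. For $n\ge n_0$, let $a_n\in R^n$ be the solution of $\mathbf X_n^Ta=\lambda$ of least norm. The least squares estimator is $\hat\theta_n=\sum_ia_n(i)y_i$, so that
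$$\hat\theta_n-\theta=\varepsilon(a_n).$$
We call $v_n:=\|a_n\|^2$ its variance factor.

The spaces $\mathcal N_n=\ker\mathbf X_n^T\subset R^n$ satisfy $\mathcal N_{n-1}=\{u\in\mathcal N_n;\,u(n)=0\}$. Let $w_n$ be a unit vector spanning $\mathcal N_n\ominus\mathcal N_{n-1}$, with $w_n=0$ if this space is trivial. The vector $a_n$ is $a_{n_0}$ minus its projection on $\mathcal N_n$. Hence, with $c_n=\langle a_{n_0},w_n\rangle$,
$$a_{n-1}-a_n=c_nw_n,\qquad c_n^2=v_{n-1}-v_n .\tag{1}$$

A *path* is a sequence $(b_n)$ in $\ell^2$ with pairwise orthogonal increments. By (1), $(a_n)$ is a path. For a finite interval $I$ of indices we put
$$\mathcal E(I)=\|b_{\max I}-b_{\min I}\|^2,\qquad \Delta_i(I)=\max_{n,n'\in I}|b_n(i)-b_{n'}(i)| .$$
Unless another path is specified, these symbols refer to $(a_n)$. The letter $C$ stands for an absolute constant, whose value may change between occurrences.

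**2. Errors with bounded variances.** The upper bounds of this section use the following condition, which holds for independent centered errors with variances at most $\sigma^2$:

(MD) $(\varepsilon_i)$ is adapted to a filtration $(\mathcal F_i)$, with $E(\varepsilon_i|\mathcal F_{i-1})=0$ and $E(\varepsilon_i^2|\mathcal F_{i-1})\le\sigma^2$ a.s.

For the lower bounds, we call a *block* a finite design whose first row is $(1,0,\dots,0)$, with $\theta=\beta_1$. In a block, $n_0=1$ and $v_1=1$.

Our first theorem rests on three propositions. The first two are proved in Appendix A.1 and the third in Appendix A.2.

PROPOSITION 1. *For every design and every interval $I=\{m,\dots,M\}$ with $m\ge n_0$,*
$$\sum_i\Delta_i(I)^2\le136\,p_M\,(v_m-v_M).$$

PROPOSITION 2. *Suppose that* (MD) *holds with $\sigma=1$. Let $(b_n)_{n\in I_0}$ be a finite path starting at $0$, with $\mathcal E(I_0)\le1$. Let $K\ge1$ be such that*
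$$\sum_iP(|\varepsilon_i|\Delta_i(I)>Kh^{1/2}\,|\,\mathcal F_{i-1})\le1\quad\text{a.s.}\tag{2}$$
*for every $h>0$ and every interval $I\subset I_0$ with $\mathcal E(I)\le h$. Put*
$$J_i=|\varepsilon_i|\Delta_i(I_0)\,\mathbf 1\{|\varepsilon_i|\Delta_i(I_0)>K\}.$$
*Then for every $N$ there is a random variable $W$ with $EW^4\le CK^4$ such that*
$$\max_{n\in I_0}\Big|\sum_{i\le N}b_n(i)\varepsilon_i\Big|\le W+\sum_{i\le N}\{J_i+E(J_i|\mathcal F_{i-1})\}.\tag{3}$$

PROPOSITION 3. *For every $p\ge2$ there is a block with $p$ regressors such that*
$$\sum_{i\ge2}\max_na_n(i)^2\ge(p-1)/5 .$$

REMARK 1. For a design of full rank $p$, one can apply the matrix Carleson embedding theorem of Culiuc and Treil (2015) to the nested sets $\{1,\dots,n\}$. This bounds $\sum_i\max_{n\ge m}a_n(i)^2$ by $Cp^2v_m$. Propositions 1 and 3 show that the correct order is $p$.

THEOREM 1. (i) *Under* (MD), *for $n_0\le m\le M$,*
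$$E\max_{m\le n\le M}(\hat\theta_n-\hat\theta_m)^2\le C\sigma^2p_M(v_m-v_M).\tag{4}$$
*In particular, if $p_n\le p$ for all $n$, then*
$$E\sup_{n\ge m}(\hat\theta_n-\theta)^2\le C\sigma^2p\,v_m .\tag{5}$$

(ii) *For every $p$ there exist a design with $p$ regressors and i.i.d. errors with mean $0$ and variance $1$ such that $E\sup_{n\ge n_0}(\hat\theta_n-\theta)^2\ge p\,v_{n_0}/5$.*

PROOF. (i) We may assume that $\sigma=1$ and $v_m>v_M$. Consider the path $b_n=(a_n-a_m)/(v_m-v_M)^{1/2}$, $m\le n\le M$, and let $K^2=136p_M$. By Proposition 1, this path satisfies $\sum_i\Delta_i(I)^2\le K^2\mathcal E(I)$ on every subinterval $I$. Chebyshev's inequality then gives (2). Moreover,
$$\sum_iE(J_i^2|\mathcal F_{i-1})\le K^2,\qquad\sum_iE(J_i|\mathcal F_{i-1})\le K,$$
where the second bound uses $J_i\le J_i^2/K$. The martingale $\sum_i\{J_i-E(J_i|\mathcal F_{i-1})\}$ has $L^2$-norm at most $K$. Hence the last sum in (3) has $L^2$-norm at most $3K$, which proves (4). Inequality (5) follows by monotone convergence, since $E(\hat\theta_m-\theta)^2\le v_m$.

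(ii) The case $p=1$ is trivial. Otherwise take the block of Proposition 3, with $N$ rows, say. Let $\varepsilon_i=\pm q^{-1/2}$ with probability $q/2$ each, and $\varepsilon_i=0$ otherwise. Keeping only the events on which exactly one error is nonzero, we obtain
$$E\max_n\varepsilon(a_n)^2\ge(1-q)^{N-1}\sum_i\max_na_n(i)^2\ge(1-q)^{N-1}\Big(1+\frac{p-1}5\Big).$$
This exceeds $p/5$ for small $q$. □

The next two lemmas turn a sequence of blocks into a counterexample to strong consistency.

LEMMA 1. *Consider a design with $m$ rows, $\theta=\beta_1$ and $v_m=v$, and a block with weights $a_n'$ and variance factors $v_n'$. Append to the design all rows of the block except the first, dividing their first entries by $v^{1/2}$ and assigning their other entries to parameters not used before. Then*
$$v_{m+n-1}=v\,v_n',\qquad a_{m+n-1}(m+i-1)=v^{1/2}a_n'(i)\quad(i\ge2).$$

PROOF. Split a solution of $\mathbf X_{m+n-1}^Ta=e_1$ into its old and new coordinates $(u,u')$. The old nuisance parameters occur only in the old rows, so $\mathbf X_m^Tu=\alpha e_1$ for some $\alpha$. The least possible value of $\|u\|^2$ is then $\alpha^2v$. The remaining equations say that $a'=(\alpha,v^{-1/2}u')$ solves the equations of the block. The quantity to be minimized is therefore $v\|a'\|^2$. □

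LEMMA 2. *Let the errors be i.i.d. and put $\xi=\varepsilon_1-\varepsilon_2$. Suppose that there are intervals $I_s$ with $\min I_s\to\infty$ and*
$$\sum_iP(|\xi|\Delta_i(I_s)>s)\ge1,\qquad s\ge1.\tag{6}$$
*Then $\limsup_n|\hat\theta_n-\theta|=\infty$ a.s.*

PROOF. Let $\xi_i=\varepsilon_i-\varepsilon_i'$, where $(\varepsilon_i')$ is an independent copy of $(\varepsilon_i)$. By (6),
$$P\big(\max_i|\xi_i|\Delta_i(I_s)>s\big)\ge1-e^{-1}>1/2 .$$
Lévy's inequality states that $P(\max_i\|Y_i\|>s)\le2P(\|\sum_iY_i\|>s)$ for independent symmetric random vectors $Y_i$ in a normed space [Ledoux and Talagrand (1991), Proposition 2.3]. We apply it to $Y_i=(\xi_ia_n(i))_{n\in I_s}$, taken modulo constants and normed by the oscillation.

It follows that the oscillation of $\sum_i\xi_ia_n(i)$ on $I_s$ exceeds $s$ with probability at least $1/4$. Hence $P(\max_{n\in I_s}|\hat\theta_n-\theta|>s/4)\ge1/8$ for every $s$. The event in the statement thus has probability at least $1/8$. It is a tail event because $|a_n(i)|\le v_{n_0}^{1/2}$, so it has probability one. □

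We consider the following condition on the design:

(D) $v_n\to0$ and $\sum_np_n(v_{n-1}-v_n)<\infty$.

THEOREM 2. (i) *Under* (MD) *and* (D), *$\hat\theta_n\to\theta$ a.s.*

(ii) *Let $\omega$ be positive and nondecreasing, with $\liminf_{p\to\infty}\omega(p)/p=0$. There exist a design and symmetric i.i.d. errors with variance $1$ such that*
$$v_n\to0,\qquad\sum_n\omega(p_n)(v_{n-1}-v_n)<\infty,\qquad\limsup_n|\hat\theta_n-\theta|=\infty\quad\text{a.s.}$$

PROOF. (i) If $(p_n)$ is bounded, let $m\to\infty$ in (5). Otherwise, for large $j$, let $n_j$ be the last $n$ with $p_n\le2^j$. Then $p_n>2^j$ for all $n>n_j$. By (4),
$$\sum_jE\max_{n_j\le n\le n_{j+1}}(\hat\theta_n-\hat\theta_{n_j})^2\le C\sigma^2\sum_np_n(v_{n-1}-v_n)<\infty .$$
Also $v_{n_j}\le2^{-j}\sum_np_n(v_{n-1}-v_n)$, so $\sum_jE(\hat\theta_{n_j}-\theta)^2<\infty$. These two facts imply almost sure convergence.

(ii) We start with $y_1=\theta+\varepsilon_1$ and $Q_0=z_0=1$, and we proceed in stages. After stage $s$, the design involves $Q_s$ parameters.

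At stage $s$, choose $Q_s\ge2Q_{s-1}$ and put
$$L_s=Q_s-Q_{s-1},\qquad\nu_s=80s^22^s/L_s .$$
Since $L_s\ge Q_s/2$, we can arrange that $\nu_s\omega(Q_s)\le2^{-s}$ and that $\nu_s$ is below the current variance factor. An observation $g\theta+\varepsilon$ increases the reciprocal of the variance factor by $g^2$. We add one such row, with index $m_s$, so that $v_{m_s}=\nu_s$.

Take the block of Proposition 3 with $p=L_s+1$. For $i\ge2$ let $d_i=\nu_s^{1/2}\max_n|a_n'(i)|$, so that $\sum_id_i^2\ge16s^22^s$. Choose $z_s>z_{s-1}$ so large that
$$r_i:=\lfloor z_s^2d_i^2/(4s^2)\rfloor\ge1\qquad\text{whenever }d_i>0.$$
Replace each row with $d_i>0$ by $r_i$ copies, each divided by $r_i^{1/2}$. At the end of each group of copies the Gram matrix is unchanged. At those times, each copy has the weight of the original row divided by $r_i^{1/2}$.

We append the modified block by Lemma 1, and we let $I_s$ run from $m_s$ to the end of the stage. The weight of each copy is zero at time $m_s$, so its oscillation on $I_s$ is at least $d_ir_i^{-1/2}\ge2s/z_s$. The total number of copies is at least
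$$z_s^2\sum_id_i^2/(8s^2)\ge2^{s+1}z_s^2 .$$

Let $\varepsilon_1$ take each of the values $\pm z_s$ with probability $2^{-s-1}z_s^{-2}$, for $s\ge1$, and the value $0$ otherwise. Its variance is $1$. By symmetry, $P(|\xi|\ge z_s)\ge2^{-s-1}z_s^{-2}$. Thus (6) holds and Lemma 2 applies.

Finally, the indices $m_s<n\le m_{s+1}$ contribute at most $\omega(Q_s)\nu_s\le2^{-s}$ to the series, and $\nu_s\to0$. □

REMARK 2. If $(p_n)$ is bounded, (D) reduces to $v_n\to0$, the condition of Lai, Robbins and Wei. In general, (D) holds if $v_n\to0$ and $p_nv_n|\log v_n|^{1+\eta}$ is bounded for some $\eta>0$. To see this, use $p_n\le2p_{n-1}$ and compare the series with $\int_0^{1/2}v^{-1}|\log v|^{-1-\eta}dv$. The number of parameters may therefore be almost as large as the information $1/v_n$, however slowly the information grows.

EXAMPLE 1. Suppose that independent subjects are each measured at most $k$ times. The errors are centered with bounded variances, and they may be arbitrarily dependent within a subject. The errors of the $j$th measurements, with all other errors replaced by zero, satisfy (MD). By linearity, Theorems 1(i) and 2(i) apply to the ordinary least squares estimator, with $C$ replaced by $Ck^2$.

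**3. Designs of unrestricted dimension.** In this section the errors are i.i.d., with mean zero and finite positive variance. Let
$$\tau(x)=\sup_{z\ge x}z^2P(|\varepsilon_1|>z),\qquad B_k=2^{2^k}\quad(k\ge0).$$
Our condition is:

(T) $\displaystyle\int_1^\infty\tau(x)\,x^{-1}\log x\,dx<\infty$.

The function $\tau$ is bounded and nonincreasing. Hence (T) is invariant under changes of scale, and it is equivalent to
$$\Psi:=\sum_{k\ge0}4^k\tau(B_k)<\infty .$$

REMARK 3. Since $x^2P(|\varepsilon_1|>x)\le\tau(x)\le E(\varepsilon_1^2;|\varepsilon_1|>x)$, we have
$$E\varepsilon_1^2\log^2(2+|\varepsilon_1|)<\infty\ \Longrightarrow\ \text{(T)}\ \Longrightarrow\ E\varepsilon_1^2\log(2+|\varepsilon_1|)<\infty .$$
The second implication is an equivalence if $x^2P(|\varepsilon_1|>x)$ is eventually nonincreasing. If $P(|\varepsilon_1|>x)\sim x^{-2}(\log x)^{-\alpha}$, the variance is finite for $\alpha>1$, whereas (T) holds exactly for $\alpha>2$.

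The two directions of the characterization come from the following propositions, proved in Appendices A.1 and A.2, respectively.

PROPOSITION 4. *Suppose that $E\varepsilon_1^2=1$ and that* (T) *holds. There is $K\ge1$, depending only on $\Psi$, such that for every path, every $h>0$ and every interval $I$ with $\mathcal E(I)\le h$,*
$$\sum_iP(|\varepsilon_1|\Delta_i(I)>xh^{1/2})\le K^2/x^2\qquad\text{for all }x\ge K.$$

PROPOSITION 5. *Suppose that* (T) *fails, and let $\xi=\varepsilon_1-\varepsilon_2$. For every $R>0$ there is a block, with index set $I$ and final variance factor $1/2$, such that*
$$\sum_{i\ge2}P(|\xi|\Delta_i(I)>R)\ge1 .$$

We can now prove the main result.

THEOREM 3. *The following statements are equivalent:*

(a) *condition* (T) *holds;*

(b) *$\hat\theta_n\to\theta$ a.s. for every design and every $\theta$ with $v_n\to0$;*

(c) *$\sum_n\varepsilon(u_n)$ converges a.s. for all pairwise orthogonal $u_n\in\ell^2$ with $\sum_n\|u_n\|^2<\infty$.*

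*If they hold, there is a constant $A$, depending only on the error law, such that for every design*
$$P\Big(\sup_{n\ge m}|\hat\theta_n-\theta|>x\Big)\le Av_m/x^2,\qquad x>0,\ m\ge n_0.\tag{7}$$
*If in addition $v_n\to0$, then $\hat\theta_n-\theta=o(v_n^{1/2}|\log v_n|^{1/2+\eta})$ a.s. for every $\eta>0$.*

*If they fail, there is a design with $v_n\to0$ and $\limsup_n|\hat\theta_n-\theta|=\infty$ a.s.*

PROOF. We may assume that $E\varepsilon_1^2=1$. Suppose that (T) holds. We first show that every finite path $(b_n)_{n\in I_0}$ starting at $0$ satisfies
$$P\Big(\max_{n\in I_0}|\varepsilon(b_n)|>x\Big)\le CK^2\mathcal E(I_0)/x^2.\tag{8}$$
It is enough to consider $\mathcal E(I_0)=1$ and $x\ge8K$. Proposition 4 gives (2), and it also gives
$$\sum_iP(J_i>z)\le\min(1,K^2/z^2)\qquad\text{for all }z>0.$$
Let $J_i'=J_i\mathbf 1\{J_i\le x\}$. Integrating the last bound, we find
$$\sum_iEJ_i\le2K,\qquad\sum_iEJ_i'^2\le2Kx,\qquad\sum_iEJ_i'^4\le2K^2x^2 .$$
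By independence, $G=\sum_{i\le N}(J_i'-EJ_i')$ satisfies $EG^4\le CK^2x^2$.

Outside the event $\{\max_iJ_i>x\}$, the right-hand side of (3) is at most $W+G+4K$. The probability that it exceeds $x$ is therefore at most
$$K^2/x^2+P(W>x/4)+P(G>x/4)\le CK^2/x^2 .$$
The sums on the left of (3) converge in $L^2$ as $N\to\infty$, and this proves (8).

By (8), the partial sums in (c) form a Cauchy sequence a.s. Thus (a) implies (c). By (1), statement (c) implies that $\hat\theta_n$ converges a.s. The limit is $\theta$ when $v_n\to0$, so (c) implies (b).

Inequality (7) follows from (8) and Chebyshev's inequality for $\hat\theta_m$. To obtain the rate, let $m_j$ be the first $n$ with $v_n\le2^{-j}$. We apply (7) with $m=m_j$ and $x=2^{-j/2}j^{(1+\eta)/2}$, and then the Borel–Cantelli lemma.

Suppose finally that (T) fails. Start with $y_1=\theta+\varepsilon_1$. For $s=1,2,\dots$, use Lemma 1 to append the block of Proposition 5 with $R=s2^{(s-1)/2}$. The variance factor before the $s$th block is $2^{1-s}$. Hence $v_n\to0$ and (6) holds. Lemma 2 gives the last assertion of the theorem, which also shows that (b) implies (a). □

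EXAMPLE 2. Consider an unbalanced panel $y_{jt}=\theta z_{jt}+\alpha_j+\gamma_t+\varepsilon_{jt}$, whose observations arrive in any fixed order. Under (T), the fixed effects estimator of $\theta$ is strongly consistent whenever its variance tends to zero. No condition is needed on the numbers of subjects and periods, or on the pattern of missing cells.

EXAMPLE 3. Let $Z,Y_1,Y_2,\dots$ be square integrable linear forms in $(\varepsilon_i)$, as in kriging or fixed-point Kalman smoothing. The best linear predictors of $Z$ from $Y_1,\dots,Y_n$ have orthogonal increments. Conversely, every series in (c) arises in this way. Hence these predictors converge a.s. for all such systems if and only if (T) holds.

## APPENDIX

**A.1.** This part contains the upper bounds.

PROOF OF PROPOSITION 1. In this proof we redefine $c_n=0$ for $n\le m$. For $0\le n\le M$ put
$$b_n=\sum_{l\le n}c_lw_l,\qquad t_n=\sum_{l\le n}c_l^2,\qquad T=t_M=v_m-v_M .$$
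Then $b_n\in R^n$, and $b_n=a_m-a_n$ for $n\ge m$. Since $b_n(i)^2-b_{n-1}(i)^2\le2b_n(i)c_nw_n(i)$,
$$\sum_i\Delta_i(I)^2\le4\sum_i\max_nb_n(i)^2\le8S,\qquad S:=\sum_{i\le n\le M}|c_n|\,|b_n(i)|\,|w_n(i)| .\tag{9}$$

For $0<t<T$ and $\delta>0$, define the subsets of $\{1,\dots,M\}$
$$\mathcal P(t,\delta)=\{i;\ \delta/2<t-t_{i-1}\le\delta\},\qquad\mathcal Q(t,\delta)=\{n;\ \delta/2<t_n-t\le\delta\}.$$
Suppose that $i\le n$ and $c_n\ne0$, so that $D=t_n-t_{i-1}>0$. The set of $t$ for which $(i,n)\in\mathcal P\times\mathcal Q$ has length $\min(D-\delta,2\delta-D)_+$. Moreover,
$$\int_0^\infty\min(D-\delta,2\delta-D)_+\,\frac{d\delta}{\delta^2}=\log\frac{32}{27}=:\kappa,$$
whatever the value of $D$. Consequently,
$$\kappa S\le\int_0^T\!\!\int_0^\infty\sum_{n\in\mathcal Q}|c_n|\sum_{i\in\mathcal P}|b_n(i)|\,|w_n(i)|\ \frac{d\delta}{\delta^2}\,dt .\tag{10}$$

Fix $(t,\delta)$ such that both sets are nonempty, and let $i_0=\min\mathcal P$. Each $n\in\mathcal Q$ satisfies $n\ge i_0$ and $t_n-t_{i_0-1}\le2\delta$. Since $b_{i_0-1}$ vanishes on $\mathcal P$,
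$$\sum_{i\in\mathcal P}b_n(i)^2\le\|b_n-b_{i_0-1}\|^2\le2\delta,\qquad\sum_{n\in\mathcal Q}c_n^2\le2\delta .$$
Let $\mathbf U(t,\delta)=(w_n(i))_{n\in\mathcal Q,i\in\mathcal P}$, and let $\|\cdot\|_F$ be the Frobenius norm. By two applications of the Cauchy–Schwarz inequality, the double sum in (10) is at most $2\delta\|\mathbf U(t,\delta)\|_F$. Hence
$$\kappa S\le2\int_0^T\!\!\int_1^2\sum_{k\in\mathbb Z}\|\mathbf U(t,2^k\delta)\|_F\ \frac{d\delta}{\delta}\,dt .\tag{11}$$

We now use the rank of the design. Let $r=\max\{n;\,t_n\le t\}$ and
$$\mathbf H=(w_n(i))_{r<n\le M,\ i\le r+1}.$$
The nonzero $w_n$ are orthonormal, so $\mathbf H$ has spectral norm at most $1$. For $n>r$ we have $w_n\perp\mathcal N_r$. The first $r$ coordinates of $w_n$ therefore form a vector in the column space of $\mathbf X_r$. It follows that
$$\operatorname{rank}\mathbf H\le p_r+1\le2p_M .$$

The matrices $\mathbf U_k=\mathbf U(t,2^k\delta)$ are submatrices of $\mathbf H$, with pairwise disjoint row sets and pairwise disjoint column sets. Let $\mathbf Z$ be the matrix which carries $\mathbf U_k/\|\mathbf U_k\|_F$ in the position of each nonzero $\mathbf U_k$, and zeros elsewhere. Its spectral norm is at most $1$, so
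$$\sum_k\|\mathbf U_k\|_F=\operatorname{tr}(\mathbf Z^T\mathbf H)\le\operatorname{rank}\mathbf H\le2p_M .$$
By (11), $S\le(4\log2)\kappa^{-1}p_MT\le17p_MT$. The result follows from (9). □

PROOF OF PROPOSITION 2. We use Burkholder's inequality [Hall and Heyde (1980), Theorem 2.11]. It states that martingale differences $d_i$ satisfy
$$E\Big(\sum_id_i\Big)^4\le C\Big\{E\Big(\sum_iE(d_i^2|\mathcal F_{i-1})\Big)^2+E\max_id_i^4\Big\}.\tag{12}$$
All sums over $i$ below are restricted to $i\le N$.

The numbers $t_n=\|b_n\|^2$ are nondecreasing and lie in $[0,1]$, and $\|b_n-b_{n'}\|^2=|t_n-t_{n'}|$. For $\ell\ge0$, partition $[0,1]$ into dyadic intervals of length $2^{-\ell}$, and group the indices $n$ according to the interval containing $t_n$. We call the nonempty groups the cells of level $\ell$, and we regard cells of different levels as distinct. There are at most $2^\ell$ cells of level $\ell$, each with $\mathcal E(I)\le2^{-\ell}$. Put $\rho_\ell=K2^{-\ell/2}$.

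For a given $n$, let $I_\ell$ be the cell of level $\ell$ containing $n$, and let $\pi_\ell=\min I_\ell$. Define
$$A_{i\ell}=\{|\varepsilon_i|\Delta_i(I_j)\le\rho_j\text{ for }j=0,\dots,\ell\}.$$
This event depends on $n$ only through $I_\ell$. We have $b_{\pi_0}=0$, and $b_{\pi_\ell}=b_n$ for large $\ell$. Telescoping gives
$$b_n(i)=b_n(i)\mathbf 1_{A_{i0}^c}+\sum_{\ell\ge1}(b_{\pi_\ell}-b_{\pi_{\ell-1}})(i)\,\mathbf 1_{A_{i,\ell-1}}+\sum_{\ell\ge1}(b_n-b_{\pi_\ell})(i)\,\mathbf 1_{A_{i,\ell-1}\setminus A_{i\ell}} .$$
Multiply by $\varepsilon_i$, subtract from each term its conditional expectation given $\mathcal F_{i-1}$, and sum over $i$. The left-hand side becomes $\sum_ib_n(i)\varepsilon_i$. The contribution of the first term on the right is at most $\sum_i\{J_i+E(J_i|\mathcal F_{i-1})\}$ in absolute value.

The $\ell$th term of the first series yields a martingale sum $L(I_\ell)$, which depends on $n$ only through $I_\ell$. Its increments are bounded by $2\rho_{\ell-1}$. Their conditional variances add up to at most
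$$\|b_{\pi_\ell}-b_{\pi_{\ell-1}}\|^2\le2^{1-\ell}\le\rho_{\ell-1}^2 .$$
By (12), $EL(I_\ell)^4\le C\rho_{\ell-1}^4$.

For the second series, note that
$$|\varepsilon_i(b_n-b_{\pi_\ell})(i)|\,\mathbf 1_{A_{i,\ell-1}\setminus A_{i\ell}}\le\rho_{\ell-1}\mathbf 1\{|\varepsilon_i|\Delta_i(I_\ell)>\rho_\ell\}.$$
Let $Y(I_\ell)$ be the sum over $i$ of the indicators on the right. By (2), the sum of their conditional expectations is at most $1$. The $\ell$th term of the second series thus contributes at most $\rho_{\ell-1}\{Y(I_\ell)+1\}$ in absolute value. Applying (12) to the centered indicators gives $EY(I_\ell)^4\le C$.

Therefore (3) holds with
$$W=\sum_{\ell\ge1}\ \max_{I\text{ of level }\ell}\big[\,|L(I)|+\rho_{\ell-1}\{Y(I)+1\}\big].$$
Bounding the fourth power of each maximum by the sum of the fourth powers, we obtain
$$(EW^4)^{1/4}\le C\sum_{\ell\ge1}2^{\ell/4}\rho_{\ell-1}\le CK.\qquad\square$$

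PROOF OF PROPOSITION 4. We may assume that $h=1$ and $b_{\min I}=0$. Put $\delta_i=\Delta_i(I)/2$, so that $\delta_i\le\max_{n\in I}|b_n(i)|$. The Rademacher–Menshov argument shows that every set $\Gamma$ of $N$ indices satisfies
$$\sum_{i\in\Gamma}\delta_i^2\le(1+\log_2N)^2 .\tag{13}$$

Indeed, the $N$ maxima are attained at times $n_1<\dots<n_q$, with $q\le N$. The vectors $b_{n_1},\dots,b_{n_q}$ are the partial sums of $q$ orthogonal vectors whose squared norms add up to at most $1$. Each partial sum splits into at most $1+\log_2N$ sums over dyadic segments of $\{1,\dots,q\}$. Hence
$$\delta_i^2\le(1+\log_2N)\sum_DD(i)^2,\qquad i\in\Gamma,$$
where $D$ runs over the sums along all dyadic segments. The segments of any one length contribute at most $1$ to $\sum_D\|D\|^2$, and (13) follows.

Let $B\ge2$. If $N$ indices satisfy $\delta_i>1/B$, then (13) gives $N/B^2\le CN^{1/2}$, that is, $N\le CB^4$. Using (13) again,
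$$\sum_{i:\,\delta_i>1/B}\delta_i^2\le C\log^2B .\tag{14}$$

Now let $u\ge1$. If $\delta_i>1/2$, we use Chebyshev's inequality $P(|\varepsilon_1|\delta_i>u)\le\delta_i^2/u^2$. If $1/B_{k+1}<\delta_i\le1/B_k$, then $u/\delta_i\ge B_k$, and so $P(|\varepsilon_1|\delta_i>u)\le\tau(B_k)\delta_i^2/u^2$. By (14),
$$\sum_iP(|\varepsilon_1|\delta_i>u)\le C_0(1+\Psi)/u^2$$
for an absolute constant $C_0\ge1$. It remains to take $u=x/2$ and $K^2=4C_0(1+\Psi)$. □

**A.2.** This part contains the two blocks.

PROOF OF PROPOSITION 3. Let $L=p-1$ and $M=2^L$. Let $h_1,\dots,h_M$ be the orthonormal Haar basis of $R^M$. The vector $h_1$ is constant and equal to $M^{-1/2}$. Each other vector equals $2^{-\ell/2}$ on the first half of a dyadic segment of length $2^\ell$, $1\le\ell\le L$, equals $-2^{-\ell/2}$ on the second half, and vanishes elsewhere. We order these vectors by the first points of their supports.

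The vectors $u_j=(h_1(j),\dots,h_M(j))$, $j\le M$, are orthonormal. The number of Haar vectors whose support begins at or before $j$ is
$$1+\sum_{\ell=1}^L\big(1+\lfloor(j-1)2^{-\ell}\rfloor\big)\le p+j-1 .$$
Thus $u_j$ vanishes beyond coordinate $p+j-1$.

For $\eta>0$ put $\tilde u_j=u_j+\eta e_{p+j}\in R^{p+M}$. The last nonzero coordinate of $\tilde u_j$ has index $p+j$, so these vectors are linearly independent. Let $\mathbf X$ be a $(p+M)\times p$ matrix whose columns span their orthogonal complement. For this design,
$$\mathcal N_p=\{0\},\qquad\mathcal N_{p+m}=\operatorname{span}(\tilde u_1,\dots,\tilde u_M)\cap R^{p+m}=\operatorname{span}(\tilde u_1,\dots,\tilde u_m).$$
In particular, the first row of $\mathbf X$ is nonzero. After an invertible change of parameters it equals $(1,0,\dots,0)$, so we have a block.

The weight vector $a_{p+m}$ is $e_1$ minus its projection on $\mathcal N_{p+m}$. As $\eta\to0$, this projection tends to $M^{-1/2}\sum_{j\le m}u_j$. Hence
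$$a_{p+m}(i)\to-M^{-1/2}\sum_{j\le m}h_i(j),\qquad2\le i\le M .$$
If the support of $h_i$ has length $2^\ell$, the maximum over $m$ of the square of this limit is $2^\ell/(4M)$. There are $M2^{-\ell}$ such vectors for each $\ell$. The maxima therefore add up to $L/4$, and any sufficiently small $\eta$ gives the result. □

PROOF OF PROPOSITION 5. Let $\tau_\xi$ be defined as $\tau$, with $\xi$ in place of $\varepsilon_1$. For large $z$ we have $P(|\xi|>z)\ge P(|\varepsilon_1|>2z)/2$. Thus $\tau_\xi(B_k)\ge\tau(B_{k+1})/8$ for large $k$. Since (T) fails, there are numbers $z_k\ge B_k$ with
$$\sum_k4^kz_k^2P(|\xi|>z_k)=\infty .$$
Choose $k_0$ with $4^{k_0}\ge300R^2$, and for $k\ge k_0$ put
$$N_k=\lfloor4^kz_k^2/(100R^2)\rfloor .$$
Then $N_k\ge3B_k^2>2B_{k+1}$ and $N_k\ge4^kz_k^2/(200R^2)$. We can therefore choose $k_1$ such that
$$\sum_{k=k_0}^{k_1}N_kP(|\xi|>z_k)\ge1 .\tag{15}$$
Let $M$ be a common multiple of $N_{k_0},\dots,N_{k_1}$.

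For $k_0\le k\le k_1$ and $1\le j\le N_k$, define $\phi_{kj}\in R^M$ by
$$\phi_{kj}(n)=\frac2{(MN_k)^{1/2}}\sum_{B_k\le f<B_{k+1}}\sin\Big\{2\pi f\Big(\frac{n-1/2}M-\frac j{N_k}\Big)\Big\},$$
where $f$ runs over integers. Since $N_k>2B_{k+1}$,
$$\sum_{j=1}^{N_k}\phi_{kj}(n)\phi_{kj}(n')=\frac2M\sum_{B_k\le f<B_{k+1}}\cos\frac{2\pi f(n-n')}M .$$
All these frequencies lie in $(0,M/2)$. The right-hand side is thus the kernel of the orthogonal projection of $R^M$ on the sines and cosines with frequencies in $[B_k,B_{k+1})$. For different $k$, the ranges of these projections are orthogonal to each other and to the constants.

We add to the $\phi_{kj}$ an orthonormal basis of the orthogonal complement of these ranges and the constants. This gives a family $\phi_1,\dots,\phi_N$ with
$$\sum_i\phi_i(n)\phi_i(n')=\mathbf 1\{n=n'\}-1/M .$$
Equivalently, the vectors $u_n=(M^{-1/2},\phi_1(n),\dots,\phi_N(n))^T$, $n\le M$, are orthonormal.

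The block has parameters $(\theta,\gamma_1,\dots,\gamma_N)$. Its first $N+1$ rows form the identity matrix, and its remaining rows are $u_1^T,\dots,u_M^T$. After $m$ of the latter rows, the Gram matrix is $\mathbf I+\Pi_m$, where $\Pi_m=\sum_{n\le m}u_nu_n^T$ is a projection. Its inverse is $\mathbf I-\Pi_m/2$. The variance factor is therefore $1-m/(2M)$, which equals $1/2$ at the end.

At the same time, the direct observation of $\gamma_i$ has weight $-\frac12M^{-1/2}\sum_{n\le m}\phi_i(n)$. For $\phi_i=\phi_{kj}$, summing the sines shows that this weight equals
$$\frac1{2N_k^{1/2}}\sum_{B_k\le f<B_{k+1}}\frac{\cos\{2\pi f(m/M-j/N_k)\}}{M\sin(\pi f/M)},$$
up to an additive constant which does not depend on $m$. The displayed expression has average zero over $m=1,\dots,M$. At $m=jM/N_k$ it is at least
$$\frac1{2\pi N_k^{1/2}}\sum_{B_k\le f<B_{k+1}}\frac1f\ \ge\ \frac{2^k\log2}{2\pi N_k^{1/2}}\ \ge\ \frac{2^k}{10N_k^{1/2}}\ \ge\ \frac R{z_k}.$$
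So for each $k$ there are $N_k$ observations with $\Delta_i(I)\ge R/z_k$, and these sets of observations are disjoint. The conclusion follows from (15). □
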